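\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\IT}{\mathbf{IT}}
\newcommand{\mh}{\mathrm{MHM}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\td}{\mathrm{td}_\beta}
\newcommand{\ch}{\mathrm{ch}_\beta}
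\newcommand{\AS}{\mathrm{AS}}

\begin{document}

\title[Integral Atiyah-Singer classes]{Integral Atiyah-Singer classes\\ and Hirzebruch classes of quotient varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappell, Maxim, Sch\"urmann and Shaneson wrote the Hirzebruch class of the quotient of a singular variety by a finite group as an average of Atiyah-Singer classes, in homology with complex coefficients. We lift their formula to integral equivariant Chow groups, for all mixed Hodge module coefficients, and without dividing or multiplying by the order of the group. The only denominators are those of the power series defining the classes of manifolds. In particular no prime is inverted, and neither is $1+y$. The main tool is an integral form of the Lefschetz-Riemann-Roch theorem for singular varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

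When a finite group acts on a compact manifold, the Euler number, the signature and the arithmetic genus of the orbit space are averages of fixed point contributions \cite{AS,HZ}. Zagier \cite{Za} proved the same for $L$-classes, and Baum-Fulton-Quart \cite{BFQ} and Moonen \cite{Mo} for Todd classes. For singular varieties these results have a common form in terms of the Hirzebruch classes $T_{y*}$ of Brasselet, Sch\"urmann and Yokura \cite{BSY}. Let a finite group $G$ act on a complex quasi-projective variety $X$, with quotient map $\pi$. Cappell, Maxim, Sch\"urmann and Shaneson defined \emph{Atiyah-Singer classes} $T_{y*}(X;g)$ on the fixed point sets $X^g$, and showed in \cite[Thm.1.1]{CMSS} that
\begin{equation}\label{old}
T_{y*}(X/G)=\frac1{|G|}\sum_{g\in G}\pi^g_*T_{y*}(X;g)\quad\text{in } H^{BM}_{ev}(X/G)\otimes\C[y],
\end{equation}
where $\pi^g=\pi|_{X^g}$. They proved the same formula for the intersection cohomology classes $IT_{y*}$ and, over $\C[y^{\pm1},(1+y)^{-1}]$, for any equivariant mixed Hodge module \cite[Thm.1.3]{CMSS}.

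Since then, Donten-Bury and Weber \cite{DW} have related a local form of (\ref{old}) to Molien series, and Banagl \cite{Ba}, using \cite{BLP}, has proved an averaging formula for $L$-classes of Witt spaces. The class $IT_{1*}$ was compared with the Goresky-MacPherson $L$-class by Aligholi \cite{Al} for certain quotients, and identified with it by Tan \cite{Tan} for all compact varieties of pure dimension. All of these formulae, like the Riemann-Roch theorem for Deligne-Mumford stacks \cite{To}, hold modulo torsion. Indeed, denominators enter (\ref{old}) three times: in the Chern character, in the localization to $X^g$, and in the average.

The aim of this paper is to prove (\ref{old}) with its torsion. Fix $n\geq1$ with $g^n=1$ for all $g\in G$, let $\zeta_n=e^{2\pi i/n}$, and put
\begin{equation}\label{ring}
\Lambda:=\Z[\zeta_n]\left[\ \frac{(1+y)^k}{(k+1)!}\ \ (k\geq1),\quad \frac{1+y}{1-\zeta}\ \ (\zeta^n=1,\ \zeta\neq1)\ \right]\subset\C[y].
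\end{equation}
This is the smallest $\Z[\zeta_n][y]$-algebra over which the Atiyah-Singer classes of manifolds are defined (Lemma \ref{lring}). Setting $y=-1$ maps $\Lambda$ onto $\Z[\zeta_n]$. So no prime is invertible in $\Lambda$, and every abelian group $A$ embeds in $A\otimes\Lambda$.

We use the integral equivariant Chow groups $A^G_j$ of Totaro and Edidin-Graham \cite{EG}, and write $A^G(X;R):=\prod_j\big(A^G_j(X)\otimes R\big)$. Let
$$\iota:IX:=\bigsqcup_{g\in G}X^g\to X$$
be the inertia variety, on which $h\in G$ maps $X^g$ to $X^{hgh^{-1}}$. In Section \ref{shodge} we construct an \emph{integral Atiyah-Singer class transformation}
$$\TT^G_y:K_0(\mh^G(X))\to A^G(IX;\Lambda[y^{-1}]).$$
It commutes with proper push-forward. On a manifold it gives the expression of Atiyah and Singer, read in integral Chern classes. Its image in the complex homology of $X^g$ is the transformation ${\rm MHT}_{y*}(g)$ of \cite{CMSS}. We denote its values on $\Q^H_X$ and $IC^H_X[-\dim X]$ by $\TT^G_y(X)$ and $\IT^G_y(X)$; these have coefficients in $\Lambda$. For the trivial group we drop the superscript.

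Finally, let $\pi^*:A_*(X/G)\to A^G_*(X)$ be the transfer. It sends a subvariety to the sum of the components of its preimage, each counted with the order of its generic stabilizer. Our main result is the following.

\begin{theorem}\label{main}
Let a finite group $G$ act on a complex quasi-projective variety $X$, with arbitrary singularities. Then, in $A^G(X;\Lambda)$,
\begin{equation}\label{new}
\pi^*\TT_y(X/G)=\iota_*\TT^G_y(X),
\end{equation}
and, if $X$ is pure-dimensional,
\begin{equation}\label{newI}
\pi^*\IT_y(X/G)=\iota_*\IT^G_y(X).
\end{equation}
\end{theorem}

Let $\TT_y(X;g)\in A_*(X^g)\otimes\Lambda$ be obtained from $\TT_y^G(X)$ by forgetting the action and taking the component of $g$. Since $\pi_*\pi^*=|G|$ on ordinary Chow groups, we get:

\begin{cor}\label{corintro}
With $i^g:X^g\to X$ the inclusion, one has
$$\pi^*\TT_y(X/G)=\sum_{g\in G}i^g_*\TT_y(X;g),\qquad |G|\cdot\TT_y(X/G)=\sum_{g\in G}\pi^g_*\TT_y(X;g)$$
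in $A_*(X)\otimes\Lambda$ and $A_*(X/G)\otimes\Lambda$ respectively, and similarly for $\IT_y$.
\end{cor}

The second identity maps to (\ref{old}) in complex homology. For $y=-1$ it becomes the formula for MacPherson-Chern classes, compare \cite{Oh}. For a prime $p$ and $y=-\zeta_p$, the ring $\Lambda$ maps into $\Z_{(p)}[\zeta_n,\zeta_p]$. At this value all the classes are therefore $p$-integral, and the formulae hold $p$-locally, whether or not $p$ divides $|G|$. For $p=2$ this is the value $y=1$, and we obtain Zagier's $L$-class formula for singular varieties with only odd denominators.

Theorem \ref{main} is a special case of a statement about transformations.

\begin{theorem}\label{main2}
In the same situation, the following diagram commutes:
$$\begin{CD}
K_0(\mh^G(X)) @>\TT^G_y>> A^G(IX;\Lambda[y^{-1}])\\
@V\TT_y\circ[\pi_*(-)]^GVV @VV\iota_*V\\
A_*(X/G)\otimes\Lambda[y^{-1}] @>\pi^*>> A^G(X;\Lambda[y^{-1}]).
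\end{CD}$$
\end{theorem}

In particular $1+y$ never has to be inverted (see Remark \ref{nopole}). Both theorems extend to varieties which are not quasi-projective, provided that $X/G$ is a variety (Remark \ref{nonqp}). For a free action $\pi^*$ is an isomorphism. In general it may have a kernel, killed by $|G|$, and (\ref{new}) determines $\TT_y(X/G)$ only modulo this kernel.

The Lefschetz-Riemann-Roch theorem of \cite{BFQ,Mo}, on which (\ref{old}) rests, is not available over $\Lambda$. We replace it by the following result, in which $K^G(W)$ is the Grothendieck group of equivariant coherent sheaves.

\begin{theorem}\label{main3}
For quasi-projective $G$-varieties $W$ of dimension at most $d$ there are unique homomorphisms $\tau^G_d:K^G(W)\to A^G(IW;\Lambda)$ which commute with proper push-forward, and which on a manifold $W$ are given by $(1+y)^{d-\dim W}$ times the Lefschetz class {\rm(\ref{tdef})}. They satisfy
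\begin{equation}\label{cohZ}
\pi^*\tau_d\big((\pi_*\FC)^G\big)=\iota_*\tau^G_d(\FC).
\end{equation}
\end{theorem}

For the trivial group, the first assertion is Pappas' integral Grothendieck-Riemann-Roch theorem \cite{Pa} in the case of manifolds, and follows from the work of Dai-Levine \cite{DL} in general. Our proof in Section \ref{slrr} adapts the method of \cite{Pa} and \cite{LM}, namely weak factorization together with the degeneration of a hypersurface. To pass to Hodge modules we use the graded module on the cotangent bundle, an idea which goes back to Ginzburg \cite{Gi} and Tanisaki \cite{Ta}. We move this module to a cotangent bundle on which $G$ acts trivially, since equivariant Euler classes would destroy integrality. Formula (\ref{cohZ}) is proved in Section \ref{squot} by Brauer induction and a toric computation in the manner of Brion \cite{Br1,Br2}.

We end with an example in which (\ref{old}) only compares fundamental classes, while (\ref{new}) contains classical arithmetic.

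\begin{example}[Congruences for Dedekind sums]
Let $G=\mu_n$ act on $X=\C^d$, $d\geq1$, with weights $a_1,\dots,a_d$ prime to $n$. Then $A^G_*(X)=\Z[x]/(nx)$, the origin has class $a_1\cdots a_dx^d$, and $A_0(X/G)=0$. With $Q$ as in (\ref{series}) below, the zero-dimensional part of (\ref{new}) says that
$$\Big(\text{coefficient of $x^d$ in }\prod_iQ(a_ix)\Big)+a_1\cdots a_d\sum_{\zeta^n=1,\ \zeta\neq1}\ \prod_i\frac{1+y\zeta^{a_i}}{1-\zeta^{a_i}}\ \in\ n\Lambda.$$
Take $d=2$ and weights $(1,a)$. The coefficient of $(1+y)^2$ is $\frac{1+3a+a^2}{12}+a\big(\frac{n-1}4-n\,s(a,n)\big)$, where $s(a,n)$ is the Dedekind sum, and it must lie in $\frac n{12}\Z$. This is the well-known congruence $12\,a\,n\,s(a,n)\equiv a^2+1 \pmod n$.
\end{example}

\section{Preliminaries}

Varieties are reduced and quasi-projective over $\C$, and a \emph{manifold} is a smooth variety of pure dimension. A $G$-variety is \emph{$G$-irreducible} if $G$ is transitive on its components. Maps, bundles and blow-ups are equivariant. A vector bundle on $W$ is \emph{neutral} if each stabilizer acts trivially on the corresponding fiber, or equivalently if it comes from $W/G$. Results of \cite{CMSS} are numbered as in the arXiv version.

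\subsection{The coefficient ring}
Put $\beta:=1+y$. The ring $\Lambda=\bigoplus_{k\geq0}\Lambda_k$ is graded by the degree in $\beta$. For $\zeta^n=1$, $\zeta\neq1$, consider the power series
\begin{equation}\label{series}
\begin{gathered}
\td(x)=\frac{\beta x}{1-e^{-\beta x}},\qquad U_\zeta(x)=\frac\beta{1-\zeta e^{-\beta x}},\qquad \gamma(x)=e^{\beta x}+\frac{1-e^{\beta x}}\beta,\\
Q(x)=\td(x)-xy=\gamma(-x)\td(x),\qquad Q_\zeta(x)=U_\zeta(x)-y=\frac{1+y\zeta e^{-\beta x}}{1-\zeta e^{-\beta x}}.
\end{gathered}
\end{equation}
The last two are the series defining $T_y$ and $T^\theta_y$ in \cite[Sect.2.1]{CMSS}.

\begin{lemma}\label{lring}
{\rm(a)} The series {\rm(\ref{series})} and $e^{\beta x}$ lie in $\Lambda[[x]]$, and $\td$, $\gamma$, $Q$ are units.

{\rm(b)} Setting $y=-\zeta_p$ maps $\Lambda$ into $\Z_{(p)}[\zeta_n,\zeta_p]$.

{\rm(c)} Let $R\subset\C[y]$ be a $\Z[\zeta_n][y]$-algebra such that $T_{y*}(V;g)$ comes from $H^{BM}_*(V^g;\Z)\otimes R$ for every manifold $V$ and every automorphism $g$ with $g^n=1$. Then $\Lambda\subset R$.
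\end{lemma}

\begin{proof}
(a) By definition $\epsilon(x):=(1-e^{-\beta x})/\beta$ lies in $x+x^2\Lambda[[x]]$. Moreover $U_\zeta=u/(1+\zeta u\epsilon)$ with $u=\beta/(1-\zeta)$.

(b) The $p$-adic valuation of $1-\zeta_p$ is $1/(p-1)$. That of $(k+1)!$ is at most $k/(p-1)$, and that of $1-\zeta$ is at most $1/(p-1)$.

(c) Take $g=1$ on $\PP^m$ and on the total space of $\OO_{\PP^m}(1)$. Then $Q^{m+1}$ and $Q^{m+2}$ have coefficients in $R$ modulo $x^{m+1}$. So $Q$, $\td$ and $\td^{-1}$ lie in $R[[x]]$, which gives the first set of generators in (\ref{ring}). The rotations of $\C$ give the second set.
\end{proof}

\subsection{Classes of manifolds}
For a $G$-variety $W$ put
$$\AC_d(W):=\prod_j\big(A^G_j(IW)\otimes\Lambda_{d-j}\big)\subset A^G(IW;\Lambda).$$
The series $\td,\gamma,Q$ define multiplicative classes of equivariant bundles. The pull-back to $IW$ of a bundle $E$ splits into eigenbundles $E_\lambda$ for the automorphism which is $g$ over $W^g$. We put $\ch(E):=\sum_\lambda\lambda\sum_xe^{\beta x}$, where $x$ runs over the Chern roots of $E_\lambda$. This is additive and multiplicative in $E$.

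Let $V$ be a $G$-manifold. Let $x_i$ be the Chern roots of the normal bundle of $\iota:IV\to V$, and $\zeta_i\neq1$ the corresponding eigenvalues on the conormal bundle. For $E\in K^G(V)$ define the \emph{Lefschetz class} and the \emph{Atiyah-Singer class}:
\begin{align}
t(V,E)&:=\ch(E)\,\td(T_{IV})\prod_iU_{\zeta_i}(x_i)\cap[IV]\ \in\AC_{\dim V}(V),\label{tdef}\\
\AS(V)&:=Q(T_{IV})\prod_iQ_{\zeta_i}(x_i)\cap[IV]\ \in A^G(IV;\Lambda).
\end{align}
We omit pull-backs of bundles, and push-forwards along closed embeddings, from the notation.

\begin{lemma}\label{proj}
For a projective bundle $p:\PP(\EC)\to V$ with $\EC$ of rank $r$,
$$p_*t(\PP(\EC),E)=\beta^{r-1}t(V,E),\qquad p_*\AS(\PP(\EC))=\sum_{k=0}^{r-1}(-y)^k\,\AS(V).$$
\end{lemma}

\begin{proof}
The inertia variety of $\PP(\EC)$ is the disjoint union of the $\PP(\EC_\lambda)$ over $IV$. So the left sides are $t(V,E)$ and $\AS(V)$ times universal series, with coefficients in $\Lambda$, in the Chern classes of the $\EC_\lambda$. As $\Lambda$ is torsion-free, we may compute these series over $\C[y]$. Put $w_i=\lambda_ie^{\beta x_i}$, for the Chern roots and eigenvalues of $\EC$. The formula for the push-forward from a projective bundle gives $\beta^{r-1}S(0)$ and $S(y)$, where
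$$S(s)=\sum_i\prod_{j\neq i}\frac{1+sw_i/w_j}{1-w_i/w_j}.$$
The residue theorem for $\prod_j\frac{1+sw/w_j}{1-w/w_j}\frac{dw}w$ shows that $S(s)=(1-(-s)^r)/(1+s)$.
\end{proof}

A \emph{strict divisor} on a $G$-manifold is a normal crossing divisor whose support is a union of smooth $G$-stable divisors $D_1,\dots,D_N$ without common components. The $D_i$ need not be connected. We write $D_I=\bigcap_{i\in I}D_i$ and $\ell_i=[\OO(-D_i)]$. If $D=\sum m_iD_i$ with all $m_i>0$, the Mayer-Vietoris resolution gives
\begin{equation}\label{MV}
[\OO_D]=\sum_{I\neq\emptyset}\Phi_I\cdot[\OO_{D_I}]\in K^G(|D|),\qquad\Phi_I:=(-1)^{|I|-1}\prod_{i\in I}(1+\ell_i+\dots+\ell_i^{m_i-1}).
\end{equation}

\begin{lemma}\label{div}
Let $D=\sum m_iD_i$ be an effective strict divisor on a $G$-manifold $P$, and $E\in K^G(P)$.

{\rm(a)} $t(P,E)-t(P,E\ell_i)=\beta\,t(D_i,E)$.

{\rm(b)} If $\OO(D)$ is neutral, then in $\AC_{\dim P-1}(|D|)$,
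$$\sum_{I\neq\emptyset}\beta^{|I|-1}t(D_I,E\Phi_I)=\td(\OO(D))^{-1}\cap\big(D\cdot t(P,E)\big).$$
Here the dot is the intersection with a pseudo-divisor \cite[Ch.2]{Fu}.

{\rm(c)} If $D_1+D_2$ and a smooth divisor $D_\infty$ are two fibers of an invariant map $P\to\PP^1$, then $\AS(D_\infty)=\AS(D_1)+\AS(D_2)-(1-y)\AS(D_1\cap D_2)$ on $IP$.

{\rm(d)} If $\Omega^1_P(\log D)$ is neutral, then $\sum_Iy^{|I|}\AS(D_I)=\gamma(\Omega^1_P(\log D))\cap t(P,\OO)$, where $D_\emptyset=P$.
\end{lemma}

\begin{proof}
Fix a $G$-orbit $F$ of components of $IP$, and let $J=\{i:\iota(F)\subset D_i\}$. Let $\zeta_i$ be the eigenvalue on $\OO(-D_i)|_F$, and put $x_i=c_1(\OO(D_i))$ and $z_i=\zeta_ie^{-\beta x_i}$. The tangent space of $P^g$ is the $g$-invariant part of that of $P$. Hence $\zeta_i\neq1$ exactly for $i\in J$, the normal bundle of $F$ surjects onto $\bigoplus_{i\in J}\OO(D_i)$, and the other $D_i$ cut out a normal crossing divisor on $F$. Put
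$$\epsilon_i=\frac{1-z_i}\beta,\qquad f_i=\frac{1-z_i}{1+yz_i}.$$
For $i\in J$ their inverses are $U_{\zeta_i}(x_i)$ and $Q_{\zeta_i}(x_i)$. For $i\notin J$ they equal $x_i/\td(x_i)$ and $x_i/Q(x_i)$. By adjunction, the parts of $t(D_I,\OO)$ and $\AS(D_I)$ lying on $F$ are
\begin{equation}\label{parts}
\frac{\prod_{i\in I}\epsilon_i}{\prod_{i\in J}\epsilon_i}\cap\theta\qquad\text{and}\qquad\frac{\prod_{i\in I}f_i}{\prod_{i\in J}f_i}\cap\theta',
\end{equation}
with $\theta,\theta'$ independent of $I$. Both fractions lie in the domain $\Lambda[[x_1,\dots,x_N]]$, so identities between them can be checked in its field of fractions.

Part (a) is now $1-z_i=\beta\epsilon_i$. Part (b) is the identity
$$\sum_{I\neq\emptyset}\beta^{|I|-1}\ch(\Phi_I)\prod_{i\in I}\epsilon_i=\frac1\beta\Big(1-\prod_iz_i^{m_i}\Big)=\frac x{\td(x)},\qquad x=\sum m_ix_i.$$
It holds with the stated supports. This is clear if $J\neq\emptyset$. If $J=\emptyset$, iterated intersection with the $D_i$ defines a linear map from the ideal $(x_1,\dots,x_N)$ to $A^G(F\cap\iota^{-1}|D|;\Lambda)$, by the commutativity theorem \cite[Thm.2.4]{Fu}, and (\ref{parts}) holds there for $I\neq\emptyset$.

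For (c) let $f=(1-z_1z_2)/(1+yz_1z_2)$. Then
$$f=f_1+f_2-(1-y)f_1f_2-y\,f\,f_1f_2 .$$
Multiply by $\theta'/\prod_Jf_i$. The left side becomes $\AS(D_\infty)$. The last term vanishes, because $\OO(D_1+D_2)$ is equivariantly trivial on $D_1\cap D_2$.

In (d) the normal bundle of $F$ equals $\bigoplus_J\OO(D_i)$. So the sum is
$$Q(T_F)\prod_{i\in J}(f_i^{-1}+y)\prod_{i\notin J}(1+yf_i)=\gamma(\Omega^1_F)\,\td(T_F)\prod_{i\in J}U_{\zeta_i}(x_i)\prod_{i\notin J}\gamma(-x_i)^{-1}.$$
It remains to note that $[\Omega^1_P(\log D)|_F]=[\Omega^1_F]+N-\sum_{i\notin J}\ell_i$.
\end{proof}

Let $b:\tilde V\to V$ be the blow-up of a submanifold $B$ of codimension $r$. Deformation to the normal cone degenerates $V$ to $\tilde V\cup\PP(N_B\oplus1)$. So Lemmas \ref{proj} and \ref{div}(c) give
\begin{equation}\label{blow}
b_*\AS(\tilde V)=\AS(V)+\sum_{k=1}^{r-1}(-y)^k\AS(B).
\end{equation}

\subsection{Background on resolutions and Hodge modules}\label{back}
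We use equivariant resolution of singularities freely. We also use equivariant weak factorization \cite{AKMW,AT}: a projective birational map $V'\to V$ of $G$-manifolds is a chain of blow-ups and blow-downs with smooth stable centers, through manifolds projective over $V$.

Call a reduced strict divisor $D$ on $V$ \emph{adapted} if $\Omega^1_V(\log D)$ is neutral and each nonempty $D_I$ is $G$-irreducible.

\begin{lemma}\label{adapt}
Let $X$ be $G$-irreducible and $U\subset X$ dense, open and stable. There are a projective birational map $V\to X$ from a $G$-manifold and an adapted divisor $D$ on $V$, such that $V\setminus D$ maps isomorphically onto an open subset of $U$.
\end{lemma}

\begin{proof}
Shrink $U$ so that $U\to U/G$ is an \'etale map of manifolds. Choose a resolution $Y\to X/G$ in which the complement of $U/G$ is a simple normal crossing divisor, all of whose nonempty intersections of components are irreducible. The normalization $\bar U$ of $Y$ in $U$ maps to $X$. By Abhyankar's lemma it is toroidal, and $G$ is transitive on its strata over any stratum of $Y$. Choose a projective subdivision of the fan of $Y$ which is regular for the lattices of $\bar U$ \cite{KKMS}. It defines an equivariant resolution $V\to\bar U$, whose $G$-orbits of strata correspond to the cones of the subdivision. The logarithmic cotangent bundle of $V$ is pulled back from $Y$.
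\end{proof}

Let $X\subset Z$ be a closed embedding into a $G$-manifold, and $S_Z={\rm Sym}\,T_Z$. The filtered right $D$-module underlying $\MC\in\mh^G(X)$ gives a graded equivariant coherent $S_Z$-module $\gr\,\MC$. It is exact in $\MC$, and its support ${\rm Ch}(\MC)\subset T^*Z$ lies in the union of the conormal bundles of a stratification of $X$. We need three facts from Saito's theory \cite{Sa1,Sa2}. The isomorphisms are natural, hence equivariant.

\begin{enumerate}
\item[(H1)] $\gr^FDR(\MC)\simeq\gr\,\MC\otimes^L_{S_Z}\OO_Z$.
\item[(H2)] If $f:Z\to Z'$ is proper on $X$, then $\gr\,H^if_*\MC\simeq R^if_*(\gr\,\MC\otimes^L_{S_Z}f^*S_{Z'})$. This is Laumon's formula combined with Saito's strictness theorem, see \cite[Sect.2]{PS}.
\item[(H3)] Let $j:V\setminus D\to V$ be the complement of a simple normal crossing divisor, and $\LL$ a good variation of mixed Hodge structures on it, with canonical extension $(\bar\VV,F)$. The inclusion of $\Omega^\bullet_V(\log D)\otimes\bar\VV$ into $DR(j_*\LL^H)$ is a filtered quasi-isomorphism, see \cite[Sect.3.2]{CMSS}.
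\end{enumerate}
As in \cite{CMSS}, ``good'' means graded polarizable, admissible and quasi-unipotent at infinity, and $\chi_y(\bar\VV):=\sum_p[{\rm Gr}^p_F\bar\VV](-y)^p$.

\section{The integral Lefschetz-Riemann-Roch transformation}\label{slrr}

\subsection{Construction}
For a $G$-variety $W$, let $Z_d(W)$ be the free abelian group on the symbols $[V,E]$, where $f:V\to W$ is a proper map from a $G$-manifold of dimension at most $d$, and $E\in K^G(V)$. We call its elements \emph{cycles}. Define
$$\kappa[V,E]:=f_*E\in K^G(W),\qquad t_d[V,E]:=\beta^{d-\dim V}f_*t(V,E)\in\AC_d(W).$$
For an effective strict divisor $D$, put $\langle D,E\rangle:=\sum_{I\neq\emptyset}[D_I,E\Phi_I]$. Suppose that $P\to W$ is proper, that $P$ is a manifold of dimension $d+1$, and that the fibers $D_0,D_\infty$ of an invariant map $P\to\PP^1$ are strict divisors. Then (\ref{MV}) and Lemma \ref{div}(b) give
\begin{equation}\label{fib}
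\kappa\langle D_0,E\rangle=\kappa\langle D_\infty,E\rangle,\qquad t_d\langle D_0,E\rangle=t_d\langle D_\infty,E\rangle.
\end{equation}

\begin{theorem}\label{lrr}
If $\dim W\leq d$ and $z\in Z_d(W)$ satisfies $\kappa(z)=0$, then $t_d(z)=0$.
\end{theorem}

\begin{proof}
Let $g\in G$, with centralizer $H$. Let $U$ be an open subset of a representation of $H$ on which $H$ acts freely. Let $g$ act on $W_U=W\times^HU$ through the first factor, so that $W_U^g=W^g\times^HU$. The cycle $z$ induces a cycle $z_U\in Z_{d+\dim U}(W_U)$ for the group $\langle g\rangle$, and $\kappa(z_U)=0$. Up to the invertible factor $\td(T_{U/H})$, the image of $t_{d+\dim U}(z_U)$ in $A_*(W^g\times^HU)\otimes\Lambda$ is the class induced by $t_d(z)$. As $g$ and $U$ vary, these classes determine $t_d(z)$.

So we may assume $G=\langle g\rangle$, and for the rest of the proof we let $t_d$ take values in $A_*(W^g)\otimes\Lambda$. We use induction on $d$, the case $d<0$ being empty. Call a cycle \emph{null} if both $\kappa$ and $t_d$ kill it. Write $z\equiv z'$ if $z-z'$ is the sum of a null cycle and an element of $Z_{d-1}(W)$.

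For a $G$-irreducible variety $S$, the ring of rational functions $\C(S)$ is graded by the characters of $G$, and its nonzero homogeneous elements are units. Hence every equivariant $\C(S)$-module is a direct sum of the simple modules $\C(S)\otimes\chi$, with $\chi$ a character. Their endomorphism ring is the field $\C(S)^G$. Let $W_a$ be the $G$-orbits of $d$-dimensional components of $W$, and $V_a\to W_a$ resolutions.

\smallskip
\emph{Step 1: if $z\in Z_{d-1}(W)$ and $\kappa(z)=0$, then $z$ is null.} Let $K'$ be the direct limit of the groups $K^G(S)$, over the stable closed $S\subset W$ of dimension less than $d$. By induction, $t_{d-1}$ factors through $K'$. Quillen's localization sequence \cite{Qu} shows that the kernel of $K'\to K^G(W)$ is generated by the boundaries of the automorphisms $\phi\in(\C(W_a)^G)^\times$ of the modules $\C(W_a)\otimes\chi$. Blow up $V_a$ so that $\phi$ is a morphism to $\PP^1$ with strict fibers $D_0,D_\infty$. Up to sign, the boundary is the class of $\langle D_0,\chi\rangle-\langle D_\infty,\chi\rangle$. It is killed by $t_{d-1}$, by (\ref{fib}).

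\smallskip
\emph{Step 2: birational invariance.} Let $\dim V=d$. If $V$ is a projective bundle with positive fiber dimension over a manifold mapping to $W$, and $E$ comes from the base, then $[V,E]\equiv0$ by Lemma \ref{proj}. For a blow-up $\tilde V\to V$ with center $B$, apply (\ref{fib}) to the deformation to the normal cone. It gives
$$[V,E]\equiv[\tilde V,E]+[\PP(N_B\oplus1),E]\equiv[\tilde V,E].$$
By weak factorization the same holds for every projective birational map of manifolds $\tilde V\to V$.

\smallskip
\emph{Step 3: coefficients.} Write the generic fiber of a bundle $E$ on $V$ as $\bigoplus_k\C(V)\otimes\chi_k$. After blowing up, $E$ has a filtration with quotients $\chi_k\otimes\OO(\sum_im_{ik}D_i)$, where the $D_i$ form a strict divisor and $m_{ik}\in\Z$. Lemma \ref{div}(a) then gives $[V,E]\equiv\sum_k[V,\chi_k]$. In particular $[V,E]\equiv0$ for all $E$ if $V$ is \emph{ruled}, that is, birational over $W$ to a projective bundle as in Step 2.

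\smallskip
\emph{Step 4: every cycle is equivalent to a combination of symbols $[V_a,\chi]$.} Consider $[V,\chi]$ with $V$ a $G$-irreducible manifold of dimension $d$. Let $S$ be a resolution of its image in $W$, and $r=d-\dim S$. A transcendence basis of $\C(V)^G$ over $\C(S)^G$ gives a generically finite rational map from $V$ to $T=S\times(\PP^1)^r$.

Since $G$ is cyclic, $\C(V)=\C(V)^G[s]$ for a homogeneous unit $s$, whose character has some order $k$. Replace $s$ by $as$, with $a\in\C(V)^G$ general. The $k$-th power map is dominant on the $\C(T)^G$-vector space $\C(V)^G$, so $s^k$ becomes a primitive element of this field extension. Thus $\C(V)=\C(T)[u]/(\Psi)$, where $u$ maps to $s$ and $\Psi$ is a monic polynomial, of degree $\delta$ say, which is an eigenvector for $G$.

The function $\phi=\Psi(u)/u^\delta$ on $T\times\PP^1$ is invariant. Its divisor consists of a birational model of $V$ with multiplicity one, of $T\times\{0\}$, and of divisors $T_1\times\PP^1$ with $T_1\subset T$. Blow up smooth centers until $\phi$ is a morphism with strict fibers over $0$ and $\infty$. The divisors $T_1\times\PP^1$ and all exceptional divisors are ruled. So (\ref{fib}) and Steps 2 and 3 show that $[V,\chi]$ is equivalent to a combination of symbols $[T,\chi']$. If $r>0$, then $T$ is ruled. If $r=0$, then $T$ is birational over $W$ to some $V_a$.

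\smallskip
Now let $\kappa(z)=0$. By Steps 3 and 4, $z\equiv\sum n_{a,\chi}[V_a,\chi]$, where for each $a$ the modules $\C(W_a)\otimes\chi$ are pairwise non-isomorphic. Restricting $\kappa(z)$ to the generic points of the $W_a$ gives $n_{a,\chi}=0$. So $z\equiv0$, and $z$ is null by Step 1.
\end{proof}

If $\dim W\leq d$, then $\kappa:Z_d(W)\to K^G(W)$ is onto, by d\'evissage and resolution.

\begin{defn}
For $\dim W\leq d$, the \emph{integral Lefschetz-Riemann-Roch transformation} $\tau^G_d:K^G(W)\to\AC_d(W)$ is defined by $\tau^G_d\circ\kappa=t_d$.
\end{defn}

\subsection{Properties}
By construction, $\tau^G_d$ has the properties in the first sentence of Theorem \ref{main3} and is determined by them. Moreover $\tau^G_{d+1}=\beta\tau^G_d$, and $\tau^G_d(E\otimes\FC)=\ch(E)\cap\tau^G_d(\FC)$ for a bundle $E$. Setting $\beta=1$ gives a covariant transformation $\bar\tau$ with coefficients in $\Q(\zeta_n)$, independent of $d$. Its image in $H^{BM}_{ev}(W^g;\C)$ is the transformation $td_*(g)$ of \cite{BFQ,Mo}, since the two agree on manifolds.

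We shall also need a compatibility with Gysin maps.

\begin{lemma}\label{gysin}
Let $\sigma$ be an invariant section of a neutral bundle $\EC$ of rank $r$ on $W$, with zero set $W_0$. For each $z\in Z_d(W)$ there is $z'\in Z_{d-r}(W_0)$ with
$$\kappa(z')=\sigma^!\kappa(z),\qquad t_{d-r}(z')=\td(\EC)^{-1}\cap\sigma^!t_d(z).$$
Here $\sigma^!$ is given by the Koszul complex in $K$-theory, and by the localized top Chern class on Chow groups.
\end{lemma}

\begin{proof}
Both Gysin maps commute with proper push-forward. So we may assume $z=[W,E]$, with $W$ a $G$-irreducible manifold, and by Theorem \ref{lrr} we may blow up $W$.

Let $r=1$. If $\sigma\neq0$, make its divisor $D$ strict and take $z'=\langle D,E\rangle$, using (\ref{MV}) and Lemma \ref{div}(b). If $\sigma=0$, write $\EC=L_1\otimes L_2^{-1}$, with each $L_i$ generated by invariant sections. Then
$$1-\EC^{-1}=L_2\big((1-L_1^{-1})-(1-L_2^{-1})\big),\qquad\epsilon(x_1-x_2)=e^{\beta x_2}\big(\epsilon(x_1)-\epsilon(x_2)\big),$$
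where $\epsilon(x)=x/\td(x)$. So this case follows from the previous one, applied to nonzero sections of $L_1$ and $L_2$.

In general, after blowing up, $\EC$ has a filtration by subbundles with neutral quotients of rank one, and $\sigma$ is a section of the first step. Each Gysin map is then the composite of those of this section and of the zero sections of the other quotients. Apply the case $r=1$ repeatedly.
\end{proof}

\section{Integral Atiyah-Singer classes of singular varieties}\label{shodge}

\subsection{Construction}
A \emph{frame} for a $G$-variety $X$ consists of a closed embedding $X\subset Z$ into a $G$-manifold, and an invariant map $\varphi:Z\to B$ to a manifold, such that $\varphi|_X$ has finite fibers. Frames exist: take any closed embeddings $X\subset Z_0$ and $X/G\subset B$, and put $Z=Z_0\times B$. Let $b=\dim B$. For $\MC\in\mh^G(X)$ consider
$$\mu(\MC):=\gr\,\MC\otimes^L_{S_Z}\varphi^*S_B .$$
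This is a complex on the total space of $\varphi^*T^*B$, with bounded coherent cohomology. It is supported on the cone
$$\Sigma:=\{(x,\eta):\ x\in X,\ \eta\in T^*_{\varphi(x)}B,\ \varphi^*\eta\in{\rm Ch}(\MC)\}.$$

\begin{lemma}\label{iso}
For any map of manifolds $\varphi:Z\to B$, the image of $\Sigma$ in $T^*B$ has dimension at most $b$. So $\dim\Sigma\leq b$ for a frame.
\end{lemma}

\begin{proof}
Refine the stratification so that each stratum $S$ is mapped submersively onto a smooth subvariety $\varphi(S)$. If $x\in S$ and $\varphi^*\eta$ is conormal to $S$, then $\eta$ is conormal to $\varphi(S)$.
\end{proof}

To keep track of the grading, let $\EC_m$ be the neutral bundle $\varphi^*T^*B\boxtimes\OO(1)$ on $X\times\PP^m$. The cone $\Sigma$ defines a subvariety $\Sigma_m\subset\EC_m$ of dimension at most $b+m$. The exact functor $\bigoplus N_k\mapsto\bigoplus N_k\boxtimes\OO(-k)$ turns $\mu(\MC)$ into a class $\mu_m\in K^G(\Sigma_m)$. With $0$ the zero section of $\EC_m$, put
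\begin{equation}\label{cm}
C_m(\MC):=\td(\EC_m\oplus T_{\PP^m})^{-1}\cap0^!\,\tau^G_{b+m}(\mu_m)\ \in\AC_m(X\times\PP^m).
\end{equation}
We may enlarge $\Sigma$ to any stable closed cone of dimension at most $b$ without changing this class. So $C_m$ is additive in $\MC$.

Let $\xi=c_1(\OO(1))$ and $h=(1-e^{\beta\xi})/\beta=-\xi-\beta\xi^2/2-\cdots$. By the projective bundle theorem,
$$C_m(\MC)=\sum_{k=0}^mc_k(\MC)\times(h^k\cap[\PP^m])$$
with unique $c_k(\MC)\in\AC_k(X)$. Lemma \ref{gysin}, applied to a hyperplane, shows that $C_m$ restricts to $C_{m-1}$. So $c_k(\MC)$ does not depend on $m\geq k$.

\begin{defn}
The \emph{integral Atiyah-Singer class} of $\MC$ is
$$\TT^G_y(\MC):=\sum_{k\geq0}c_k(\MC)\in\prod_k\AC_k(X).$$
\end{defn}

Thus we set $h=1$, and $e^{\beta\xi}=1-\beta h$ becomes $-y$. Expanding $(-y)^{-1}=\sum_k\beta^k$ embeds $A^G(IX;\Lambda[y^{-1}])$ in this product. We will see in Theorem \ref{compare} that $\TT^G_y(\MC)$ lies in that subgroup. The Tate twist $(-1)$ tensors $\mu_m$ with $\OO(1)$, so it multiplies $\TT^G_y$ by $-y$.

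\begin{prop}[Covariance]\label{cov}
The homomorphism $\TT^G_y$ does not depend on the frame, and it commutes with push-forward along proper maps $f:X\to X'$.
\end{prop}

\begin{proof}
Suppose first that $f$ extends to a map $f:Z\to Z'$ between frames, and that $\varphi'f=p\varphi$ for a smooth map $p:B\to B'$. Then $f^*\EC'_m$ is a subbundle of $\EC_m$. It is the zero set of the tautological section $\sigma$ of the neutral bundle $\EC''=\EC_m/f^*\EC'_m$, of rank $b-b'$. Represent $\mu_m$ by a cycle in $Z_{b+m}(\Sigma_m)$. Lemma \ref{gysin} gives $z'\in Z_{b'+m}(\Sigma_m\cap f^*\EC'_m)$ with
$$t_{b'+m}(z')=\td(\EC'')^{-1}\cap\sigma^!\tau^G_{b+m}(\mu_m),$$
and $\kappa(z')$ is the class defined by $\gr\,\MC\otimes^L_{S_Z}(\varphi'f)^*S_{B'}$.

Let $\Sigma'$ be the union of the image of $\Sigma\cap(\varphi'f)^*T^*B'$ in $\varphi'^*T^*B'$ and of the cones attached to the $H^if_*\MC$. Lemma \ref{iso}, for $\varphi'f$ and for $\varphi'$, gives $\dim\Sigma'\leq b'$. By (H2) and the projection formula, $\kappa(f_*z')=\sum_i(-1)^i\mu_m(H^if_*\MC)$ in $K^G(\Sigma'_m)$. Hence
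$$\sum_i(-1)^i\tau^G_{b'+m}\big(\mu_m(H^if_*\MC)\big)=f_*t_{b'+m}(z').$$
Inserting this in (\ref{cm}) gives $C_m(f_*\MC)=f_*C_m(\MC)$.

The product of two frames of $X$ maps to each of them, so the case $f={\rm id}$ proves independence. For general $f$, use the frame $Z\times Z'\to B\times B'$ and the graph embedding.
\end{proof}

\subsection{Properties}

\begin{prop}\label{log}
Let $D$ be an adapted divisor on $V$, with complement $j:V\setminus D\to V$, and let $\LL$ be an equivariant good variation on $V\setminus D$. Then
$$\TT^G_y(j_*\LL^H)=\ch(\chi_y(\bar\VV))\,\gamma(\Omega^1_V(\log D))\cap t(V,\OO).$$
\end{prop}

\begin{proof}
Take a frame with $Z=V$, and let $v=\dim V$. On the manifold $\EC_m$, pulling back covectors defines a section $\sigma$ of the neutral bundle $\Omega=\Omega^1_V(\log D)\boxtimes\OO(1)$. It vanishes where $\varphi^*\eta$ is conormal to a stratum of $(V,D)$. So its zero set has dimension at most $b+m$, by the proof of Lemma \ref{iso}, and can be used as $\Sigma_m$.

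The Koszul resolution represents $\mu(j_*\LL^H)$ by $\gr^FDR(j_*\LL^H)\otimes\varphi^*S_B$, with $\pm\sigma\wedge$ added to the differential. By (H3), and filtering by the degree in $S_B$, we may replace the de Rham complex by the logarithmic one. Filtering next by the Hodge degree in $\bar\VV$ leaves only the differential $\sigma\wedge$. Therefore
$$\mu_m=\sum_p[{\rm Gr}^p_F\bar\VV\boxtimes\OO(p)]\cdot(-1)^v\det\Omega\cdot\sigma^![\OO_{\EC_m}].$$
Let $x_i$ be the Chern roots of $\Omega^1_V(\log D)$. Then
$$(-1)^v\ch(\det\Omega)\,\td(\Omega)^{-1}c_v(\Omega)=\prod_i\frac{1-e^{\beta(x_i+\xi)}}\beta=\prod_i\Big(he^{\beta x_i}+\frac{1-e^{\beta x_i}}\beta\Big).$$
By Lemma \ref{gysin}, $C_m(j_*\LL^H)$ is the cap product of $t(V,\OO)\times[\PP^m]$ with this class and with $\sum_p\ch({\rm Gr}^p_F\bar\VV)(1-\beta h)^p$. Let $m\to\infty$ and put $h=1$.
\end{proof}

\begin{theorem}\label{compare}
The transformation $\TT^G_y$ takes values in $A^G(IX;\Lambda[y^{-1}])$. Its image in the complex homology of $X^g$ is ${\rm MHT}_{y*}(g)$. The classes $\TT^G_y(X)$ and $\IT^G_y(X)$ lie in $A^G(IX;\Lambda)$.
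\end{theorem}

\begin{proof}
By Lemma \ref{adapt} and induction on supports, $K_0(\mh^G(X))$ is generated by proper push-forwards of classes $[j_*\LL^H]$ as in Proposition \ref{log}. This gives the first assertion.

Apply Lemma \ref{gysin} to the tautological section of $\EC_m$ over $\Sigma_m$. By (H1), we get $\td(T_{\PP^m})\cap C_m(\MC)=t_m(z')$, where $\kappa(z')=\sum_p[\gr^F_{-p}DR(\MC)\boxtimes\OO(p)]$. Rationally, $t_m(z')=\sum_j\beta^{m-j}\bar\tau_j(\kappa(z'))$, where $\bar\tau_j$ is the $j$-dimensional part of $\bar\tau$. Also $\bar\tau(\FC\boxtimes\OO(p))=\bar\tau(\FC)\times\bar\tau(\OO(p))$, as one checks on manifolds. Hence, rationally,
\begin{equation}\label{rat}
\TT^G_y(\MC)=\sum_{j,p}(1+y)^{-j}\,\bar\tau_j\big(\gr^F_{-p}DR(\MC)\big)(-y)^p .
\end{equation}
In homology this is the definition of ${\rm MHT}_{y*}(g)$ in \cite[Def.4.1]{CMSS}.

The ring $\Lambda/y\Lambda$ is $\Q(\zeta_n)$, so $\Lambda[y^{-1}]/\Lambda$ is a $\Q$-vector space. The last assertion may therefore be checked rationally. The class of $\Q^H_X$ is a combination of proper push-forwards of constant sheaves on manifolds, and $IC^H_X[-\dim X]$ is a summand of one. So in both cases only $p\geq0$ contributes to (\ref{rat}), and there is no pole at $y=0$.
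\end{proof}

\begin{remark}\label{nopole}
It is stated in \cite[Rem.4.2]{CMSS} that ${\rm MHT}_{y*}(g)$ can have a pole at $y=-1$ when $g$ acts nontrivially. Theorem \ref{compare} shows that this does not happen. In the example proposed there, $X^g$ is a smooth hypersurface in a manifold, with complement $U$. The class of $j_*\Q^H_U$ is then $T_{y*}(X;g)+yT_{y*}(X^g)$, a polynomial.
\end{remark}

\begin{theorem}[Normalization]
If $\LL$ is an equivariant good variation on a $G$-manifold $V$, with associated bundle $\VV$, then $\TT^G_y(\LL^H)=\ch(\chi_y(\VV))\cap\AS(V)$. In particular $\TT^G_y(V)=\AS(V)$.
\end{theorem}

\begin{proof}
We use induction on $\dim V$, with $V$ taken $G$-irreducible. For a blow-up as in (\ref{blow}), one has $[b_*b^*\LL^H]=[\LL^H]+\sum_{k=1}^{r-1}[\LL^H|_B(-k)]$. So, by (\ref{blow}) and induction, the difference of the two sides on $\tilde V$ pushes forward to the difference on $V$. By weak factorization and Lemma \ref{adapt}, we may assume that $V$ carries an adapted divisor $D$. The weight filtration of $j_*\Q^H$ gives
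$$\TT^G_y(j_*j^*\LL^H)=\sum_Iy^{|I|}\,\TT^G_y(\LL^H|_{D_I}).$$
By Proposition \ref{log} and Lemma \ref{div}(d), the left side is $\sum_Iy^{|I|}\ch(\chi_y(\VV))\cap\AS(D_I)$. The terms with $I\neq\emptyset$ agree by induction, hence so do those with $I=\emptyset$.
\end{proof}

\section{Hirzebruch classes of global quotients}\label{squot}

\subsection{A formula for coherent sheaves}
For an algebraic cycle $\alpha$ on $W/G$, the transfer $\pi^*\alpha$ is the unique invariant algebraic cycle on $W$ with $\pi_*\pi^*\alpha=|G|\alpha$; compare \cite[Ex.1.7.6]{Fu}. By this uniqueness, $\pi^*$ commutes with proper push-forward, with smooth base change on $W/G$, and with proper intersection with Cartier divisors from $W/G$. It follows that it induces a map $A_*(W/G)\to A^G_*(W)$, which commutes with Chern classes and with Gysin maps of zero sections of bundles on $W/G$.

\begin{proof}[End of the proof of Theorem \ref{main3}]
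Let $\delta(\FC)$ be the difference of the two sides of (\ref{cohZ}). It commutes with proper push-forward. We argue by induction on $d$, and for fixed $d$ on $|G|$. In particular $\delta$ kills sheaves with support of dimension less than $d$.

\smallskip
\emph{Step 1: reduction to a faithful action.} For a subgroup $H$, the class $\delta$ for $G$ acting on $G\times^HW$ is the class $\delta$ for $H$ acting on $W$. By Brauer's theorem, the trivial representation of $G$ is an integral combination of representations induced from nilpotent subgroups $H$. Tensoring with $\FC$ writes $[\FC]$ as a sum of push-forwards from the varieties $G\times^HW$. So we may assume that $G$ is nilpotent. By d\'evissage, and after passing to the stabilizer of a component, we may also assume that $W=V$ is an irreducible manifold of dimension $d$, and that $\FC$ is a bundle.

Suppose that the action has a nontrivial kernel. Since $G$ is nilpotent, the kernel contains a central subgroup $A\neq1$. We may assume that $A$ acts on $\FC$ by a character $\chi$. Multiplying the group coordinate defines a free action of $A$ on $IV$, which commutes with that of $G$. The quotient map $q$ goes to the inertia variety for $G/A$. It is \'etale of degree $|A|$, the map $\iota$ factors through it, and $t(V,\OO)$ is a pull-back under $q$.

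Translation by $a\in A$ carries the eigenbundle $\FC_\lambda$ to $\FC_{\chi(a)\lambda}$. If $\chi\neq1$, the sum of the elements of a coset $\lambda\chi(A)$ is zero, and so $q_*t(V,\FC)=0$. In this case $(\pi_*\FC)^G=0$ as well. If $\chi=1$, both sides of (\ref{cohZ}) are $|A|$ times the images of the corresponding classes for $G/A$, and we conclude by induction.

So we may assume that the action is faithful. Then $[\FC]$ is a multiple of $[\OO_V]$ modulo smaller supports. By Lemma \ref{adapt}, it remains to show that $\delta(\OO_V)=0$ when $V$ carries an adapted divisor $D=D_1+\dots+D_N$.

\smallskip
\emph{Step 2: both sides come from a toric variety.} Let $\Delta$ be the fan formed by the coordinate cones $\mathbb R^I_{\geq0}$ with $D_I\neq\emptyset$. Let $X_\Delta\subset\C^N$ be its toric variety, with torus $T$. The bundles $\OO(D_i)$ and their sections define a smooth map of stacks $[V/G]\to[X_\Delta/T]$. The completed equivariant Chow ring of $X_\Delta$, with coefficients in $\Lambda$, is
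$$R=\Lambda[[x_1,\dots,x_N]]\big/\big(\textstyle\prod_{i\in I}x_i:\ D_I=\emptyset\big),$$
and $x_i$ pulls back to $c_1(\OO(D_i))$. Put $\omega=\td(T_V(-\log D))$.

Consider a point lying on exactly those $D_i$ with $i\in I$. Its stabilizer acts trivially on the tangent space of $D_I$. So it fixes the component of $D_I$ through the point, and embeds in $(\C^*)^I$ by its action on the conormal lines. The image $G_I$ depends only on $I$, because $D_I$ is $G$-irreducible. Hence $IV$ is a disjoint union of copies of the $D_J$, one for each $\zeta\in G_J$ with all coordinates $\zeta_i\neq1$. It follows that $\iota_*t(V,\OO)=\omega\,R_1\cap[V]$, where
$$R_1=\sum_{(J,\zeta)}\ \prod_{i\in J}x_iU_{\zeta_i}(x_i)\prod_{i\notin J}\td(x_i)\in R.$$

The quotient $V/G$ is toroidal with the same cones, and with transversal local models $\C^I/G_I$. Choose a projective toroidal resolution $Y\to V/G$, with boundary components $Y_k$. Toric singularities are rational, so $\tau_d(\OO_{V/G})$ is the push-forward of
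$$\td(T_Y(-\log))\prod_k\td(\OO(Y_k))\cap[Y].$$
Subdivide further to get a smooth toric variety $X_{\Delta'}$, projective over $X_\Delta$. Its pull-back $\rho:V'\to V$ has an invariant map $\psi:V'\to Y$. The logarithmic tangent bundles of $V$ and $Y$ both pull back to that of $V'$. The properties of the transfer give
$$\pi^*\tau_d(\OO_{V/G})=\omega\cap\rho_*\Big(\prod_k\td(\psi^*\OO(Y_k))\cap[V']\Big).$$
Each divisor $\psi^*Y_k$ comes from a toric divisor on $X_{\Delta'}$. By flat base change the right side is therefore $\omega\,R_2\cap[V]$, where $R_2\in R$ is the corresponding push-forward from $X_{\Delta'}$ to $X_\Delta$.

\smallskip
\emph{Step 3: $R_1=R_2$.} The ring $R$ embeds in the product of the rings $\C[y][[x_i:i\in I]]$, over the $I$ with $D_I\neq\emptyset$. So it suffices to fix such an $I$ and to compute on the chart $\C^I$ with complex coefficients. There
$$R_1=\sum_{\zeta\in G_I}\prod_{i\in I}\frac{\beta x_i}{1-\zeta_ie^{-\beta x_i}}.$$
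Let $\sigma$ run over the maximal cones of the resolution of $\C^I/G_I$ given by $Y$. Let $w_{\sigma,k}$ be the basis of the lattice of $G_I$-invariant characters which is dual to $\sigma$, viewed as linear forms in the $x_i$. On this chart $\psi$ corresponds to a toric map of degree $|G_I|$. The localization formula \cite{Br2} gives
$$R_2=|G_I|\prod_{i\in I}x_i\cdot\sum_\sigma\prod_k\frac\beta{1-e^{-\beta w_{\sigma,k}}}.$$
By Brion's formula \cite{Br1}, $\sum_\sigma\prod_k(1-e^{-\beta w_{\sigma,k}})^{-1}$ is the multigraded Hilbert series of $\C^I/G_I$ in the variables $e^{-\beta x_i}$. So $R_1=R_2$ is Molien's formula for this series.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose a closed embedding $X/G\subset B$. Use the frame $Z_0\times B\to B$ for $X$, and the identity of $B$ as a frame for $X/G$. Let $\MC\in\mh^G(X)$ and $\MC'=(\pi_*\MC)^G$. The bundle $\EC_m$ for $X$ is the pull-back of the one for $X/G$, and $\Sigma_m/G$ is closed in the latter. By (H2), and since taking invariants is exact,
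$$\mu_m(\MC')=\big(\pi_*\mu_m(\MC)\big)^G\quad\text{on }\Sigma_m/G.$$
Now (\ref{cohZ}), for $W=\Sigma_m$ and $d=b+m$, gives
$$\pi^*\tau_{b+m}(\mu_m(\MC'))=\iota_*\tau^G_{b+m}(\mu_m(\MC)).$$
The other operations in (\ref{cm}) commute with $\pi^*$ and with $\iota_*$. Hence $\pi^*C_m(\MC')=\iota_*C_m(\MC)$ for all $m$, and $\pi^*c_k(\MC')=\iota_*c_k(\MC)$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Lem.5.3, Lem.5.6]{CMSS}, one has $(\pi_*\Q^H_X)^G\simeq\Q^H_{X/G}$ and $(\pi_*IC^H_X)^G\simeq IC^H_{X/G}$. So Theorem \ref{main2} gives (\ref{new}) and (\ref{newI}) over $\Lambda[y^{-1}]$. All terms have coefficients in $\Lambda$ by Theorem \ref{compare}. Since $\Lambda[y^{-1}]/\Lambda$ is torsion-free, the identities hold over $\Lambda$.
\end{proof}

\begin{remark}\label{nonqp}
Let $X$ be a separated $G$-variety, not necessarily quasi-projective. By Chow's lemma and noetherian induction there is a proper $G$-map $p:X'\to X$, with $X'$ quasi-projective, which has an equivariant section over each piece of a stable stratification of $X$. Restricting to the strata and extending by zero along these sections defines $s_!:K_0(\mh^G(X))\to K_0(\mh^G(X'))$, with $p_*s_!={\rm id}$. Put $\TT^G_y:=p_*\TT^G_ys_!$.

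Let $f:Y\to X$ be proper, with $Y$ quasi-projective. Denote by $f',p',s'$ the base changes to the quasi-projective variety $Y\times_XX'$. Then
$$f_*\TT^G_y=f_*p'_*\TT^G_ys'_!=p_*\TT^G_yf'_*s'_!=p_*\TT^G_ys_!f_*=\TT^G_yf_*.$$
So the definition is independent of the choices, and it is covariant. If each orbit lies in an affine open set, then $X/G$ is a variety. Theorem \ref{main2} for $X$ then follows by pushing forward from $X'$, and Theorem \ref{main} follows from it as before.
\end{remark}

\end{document}
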